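\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\cont{\mathfrak{c}}
\newcommand\pp{\mathfrak{p}}
\newcommand\se{\mathfrak{se}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Pru{\Z(p^\infty)}
\newcommand\du[1]{\widehat{#1}}

\title{A closed non-reflexive subgroup of $\Z^{\omega_1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ferrer, Hern\'andez and Shakhmatov showed that $\Z^\cont$ has a countable free closed subgroup which is non-discrete, has no infinite compact subsets, and is therefore not Pontryagin reflexive. We find the optimal exponents in this result. We construct in ZFC a closed non-reflexive subgroup of $\Z^{\omega_1}$, so $\Z^\kappa$ has such a subgroup exactly when $\kappa$ is uncountable. The subgroup can be chosen countable, or free, or without infinite compact subsets, exactly when $\kappa$ is at least the Specker--Eda number $\se$. We then treat all powers of an arbitrary locally compact abelian group $L$. Depending on the structure of $L$, the least $\kappa$ for which $L^\kappa$ has a closed non-reflexive subgroup is $\omega_1$, is the pseudo-intersection number $\pp$, or does not exist. In the first two cases $L^{\omega_1}$ has a non-reflexive Hausdorff quotient, and in the third case all powers of $L$ are strongly reflexive.
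\end{abstract}
\maketitle

\section{Introduction}

All groups in this paper are abelian, and all topological groups are Hausdorff. Let $\T=\R/\Z$. The {\em dual\/} $\du{G}$ of a topological group $G$ is the group of its {\em characters\/}, that is, continuous homomorphisms $G\to\T$, taken with the compact-open topology. We call $G$ {\em reflexive\/} if the evaluation map $\alpha_G:G\to\du{\du{G}}$, given by $\alpha_G(g)(\chi)=\chi(g)$, is a topological isomorphism. As in \cite{FHS}, we call $G$ {\em strongly reflexive\/} if its closed subgroups and its Hausdorff quotients are all reflexive. Closed subgroups of products of discrete groups are called {\em prodiscrete\/}.

Locally compact abelian (LCA) groups are strongly reflexive by the Pontryagin--van Kampen theorem, and Banaszczyk \cite{Ban90} extended this to their countable products. An example of Leptin \cite{Leptin}, recently revisited by Hofmann and Kramer \cite{HK}, shows that a product of $\omega_1$ countable discrete groups can have a closed non-reflexive subgroup. Leptin's example uses factors which are not finitely generated, and Banaszczyk \cite[Remark 17.14]{Ban} asked what happens to closed subgroups and Hausdorff quotients of uncountable products of copies of $\R$ and $\Z$. More generally, Hofmann and Morris \cite[Questions 3 and 4]{HM} ask which abelian pro-Lie groups are reflexive and which are strongly reflexive.

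Both parts of Banaszczyk's question have been answered for products of at least $\cont$ factors. Au\ss enhofer \cite{Au07} produced a non-reflexive Hausdorff quotient of $\Z^\cont$. Ferrer, Hern\'andez and Shakhmatov \cite{FHS} proved that the countable free closed subgroup $\Hom(\Z^\N,\Z)$ of $\Z^\cont$ has no infinite compact subsets and concluded that it is not reflexive. This also solved \cite[Problem 11]{GRT}, which asked for a closed non-reflexive subgroup of $\Z^\cont$ of countable pseudocharacter. As far as we know, uncountable exponents below $\cont$ have not been dealt with.

We settle both parts of the question for every exponent, with no set-theoretic hypothesis: already $\Z^{\omega_1}$ has a closed non-reflexive subgroup of countable pseudocharacter (Theorem \ref{thm:omega1}) and a non-reflexive Hausdorff quotient (Theorem \ref{thm:powers}). The subgroup has to be of a different kind from that of \cite{FHS}. Indeed, we show that $\Z^\kappa$ has a non-discrete subgroup without infinite compact subsets if and only if $\kappa\ge\se$, where $\se$ is the Specker--Eda number (Theorem \ref{thm:se}), and Martin's axiom implies $\se=\cont$. The set theory behind this equivalence is due to Eda \cite{Eda83}, Blass \cite{Blass}, and Brendle and Shelah \cite{BS}.

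Finally, we decide for every LCA group $L$ and every cardinal $\kappa$ whether all closed subgroups of $L^\kappa$ are reflexive, and whether all its Hausdorff quotients are (Theorem \ref{thm:powers}). The answer depends on $L$. For instance, all powers of the $p$-adic field $\Q_p$ are strongly reflexive, whereas all closed subgroups of $(\Q/\Z)^\kappa$ are reflexive precisely when $\kappa<\pp$.

\section{Prodiscrete groups and the Specker--Eda number}

We let $\N=\{0,1,\dots\}$. The groups $\Z$, $\Q/\Z$, $\Z(p)=\Z/p\Z$ and the Pr\"ufer group $\Pru$ are discrete, and $\Z_p$ is the compact ring of $p$-adic integers. For $t\in\T$, $\|t\|$ is the distance from $t$ to $0$. The characteristic function of a singleton $\{x\}$ is denoted by $\delta_x$. For $S\subseteq\du{G}$ we put $S^\perp=\bigcap_{\chi\in S}\ker\chi$.

We shall use the following known results on duality.

\begin{fact}\label{fact:duality}
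Let $G$ be a topological group.
\begin{itemize}
\item[(i)] $\alpha_G$ is continuous on each compact subset of $G$. It is continuous on $G$ if and only if all compact subsets of $\du{G}$ are equicontinuous \cite{Au99,ADG}.
\item[(ii)] If $G$ is prodiscrete, then $\alpha_G$ is an open bijection \cite[Theorem 3.1(2)]{GRT}.
\item[(iii)] If $G$ is metrizable, then $\du{G}$ is a $k$-space \cite{Au99,Chasco}.
\item[(iv)] If the characters of $G$ separate points and $G/K$ is reflexive for some compact subgroup $K$, then $G$ is reflexive \cite{BCM}.
\item[(v)] Countable products of LCA groups are strongly reflexive \cite{Ban90}.
\item[(vi)] If $p$ is a prime and $D=\bigoplus_\N\Z(p)$ is discrete, then $D^{\omega_1}$ has a closed non-reflexive subgroup \cite{Leptin}, \cite[Section 2]{HK}.
\end{itemize}
\end{fact}

\begin{proposition}\label{prop:criterion}
A prodiscrete group $G$ is reflexive if and only if $S^\perp$ is open for every compact set $S\subseteq\du{G}$.
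\end{proposition}
\begin{proof}
Open subgroups form a base at $0$ in $G$, and $\{t\in\T:\|t\|\le1/4\}$ contains no non-zero subgroup. Hence $S$ is equicontinuous if and only if $S^\perp$ is open. Now apply items (i) and (ii) of Fact \ref{fact:duality}.
\end{proof}

\begin{proposition}\label{prop:series}
Let $G$ be a closed subgroup of a product $\prod_{i\in I}D_i$ of discrete groups, and suppose that a sequence of non-zero elements of $G$ converges to $0$. Then $G$ is uncountable. If $D_i=\Z$ for all $i$, then $G$ is not free.
\end{proposition}
\begin{proof}
Let $(g_n)$ be such a sequence. For each $i$ we have $g_n(i)=0$ for almost all $n$. After passing to a subsequence, we find $i_n\in I$ with $g_n(i_n)\ne0$ and $g_m(i_n)=0$ for all $m>n$. As $G$ is closed, $\sigma(k)=\sum_n k(n)g_n$ defines a homomorphism $\sigma:\Z^\N\to G$. If $n$ is the least index with $k(n)\ne0$, then $\sigma(k)(i_n)=k(n)g_n(i_n)$. Thus $\sigma$ is injective on $\{0,1\}^\N$, and it is injective on $\Z^\N$ when all $D_i=\Z$. Since $\Z^\N$ is not free \cite[Theorem 19.2]{Fuchs}, no group containing it is free.
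\end{proof}

\begin{proposition}\label{prop:countable}
If $G$ is a countable prodiscrete group, then its compact subsets are finite and $\du{\du{G}}$ is discrete. Hence $G$ is reflexive only if it is discrete.
\end{proposition}
\begin{proof}
A countably infinite compact space contains a non-trivial convergent sequence, so the first assertion follows from Proposition \ref{prop:series}. The rest is the argument of \cite[Corollary 3.2]{FHS}. The dual $\du{G}$ is a topological subgroup of $\T^G$, so it is metrizable and $\du{\du{G}}$ is a $k$-space. The continuous injection $\alpha_G^{-1}$ shows that the compact subsets of this $k$-space are finite, so it is discrete.
\end{proof}

A {\em pseudo-intersection\/} of a family $\mathcal A$ of sets is an infinite set $B$ such that $B\setminus A$ is finite for all $A\in\mathcal A$. The cardinal $\pp$ is the least size of a family of subsets of $\N$ whose finite intersections are all infinite and which has no pseudo-intersection. The next proof uses the standard way of extracting convergent sequences in spaces of character less than $\pp$.

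\begin{proposition}\label{prop:p}
A separable prodiscrete group $G$ with a base at $0$ of size less than $\pp$ is reflexive.
\end{proposition}
\begin{proof}
Suppose that $S\subseteq\du{G}$ is compact and $S^\perp$ is not open. The closed subgroup $S^\perp$ is then nowhere dense, so $G$ has a countable dense subset $E$ disjoint from $S^\perp$. As $0\notin E$, every neighbourhood of $0$ meets $E$ in an infinite set. The traces on $E$ of the members of the given base therefore have a pseudo-intersection, which is a sequence $g_n\to0$ in $E$. Choose $\chi_n\in S$ with $\chi_n(g_n)\ne0$, and then $k_n\in\Z$ with $\|\chi_n(k_ng_n)\|>1/4$. Since open subgroups form a base at $0$, we have $k_ng_n\to0$. By Fact \ref{fact:duality}(i), $\alpha_G(k_ng_n)\to0$ uniformly on $S$, a contradiction. So $G$ is reflexive by Proposition \ref{prop:criterion}.
\end{proof}

The {\em Specker--Eda number\/} $\se$ is the least size of a subgroup $A$ of $\Z^\N$ which contains all $\delta_n$ and is such that every homomorphism $A\to\Z$ vanishes on almost all $\delta_n$. One has $\omega_1\le\pp\le\se\le\cont$. Martin's axiom implies $\pp=\cont$, while $\se=\omega_1<\cont$ in the random real model; see \cite{Eda83,Blass}. Brendle and Shelah \cite[Theorem B]{BS} proved that $\se$ equals the linear evasion number $\mathfrak e_\ell$, and also the minimum of the evasion number $\mathfrak e$ and the bounding number $\mathfrak b$. We need the inequality $\se\le\mathfrak e_\ell$, which reads as follows.

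\begin{fact}\label{fact:BS}
If $\mathcal F\subseteq\Z^\N$ and $|\mathcal F|<\se$, then there are an infinite set $J\subseteq\N$ and rational numbers $q_{n,k}$ $(n\in J,\ k<n)$ such that each $f\in\mathcal F$ satisfies $f(n)=\sum_{k<n}q_{n,k}f(k)$ for all but finitely many $n\in J$.
\end{fact}

\section{Results}

All three theorems below are proved in ZFC.

\begin{theorem}\label{thm:omega1}
$\Z^{\omega_1}$ has a closed non-reflexive subgroup of countable pseudocharacter.
\end{theorem}

By Fact \ref{fact:duality}(v), the exponent cannot be lowered.

\begin{corollary}
All closed subgroups of $\Z^\kappa$ are reflexive if and only if $\kappa$ is countable.
\end{corollary}

The second theorem gives the optimal exponent for each of the additional properties of the example in \cite{FHS}.

\begin{theorem}\label{thm:se}
For a cardinal $\kappa$, the following conditions are equivalent:
\begin{itemize}
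\item[(i)] $\kappa\ge\se$;
\item[(ii)] $\Z^\kappa$ has a countable free closed non-discrete subgroup whose compact subsets are finite and whose second dual is discrete;
\item[(iii)] $\Z^\kappa$ has a non-discrete subgroup whose compact subsets are finite;
\item[(iv)] $\Z^\kappa$ has a countable closed non-reflexive subgroup;
\item[(v)] $\Z^\kappa$ has a free closed non-reflexive subgroup.
\end{itemize}
\end{theorem}

Both $\se=\omega_1<\cont$ and $\se>\omega_1$ are consistent, so we obtain:

\begin{corollary}
The existence of a countable closed non-reflexive subgroup of $\Z^{\omega_1}$ is independent of $\mathrm{ZFC}+\neg\mathrm{CH}$.
\end{corollary}

To state the third theorem, we divide LCA groups into three types. For a group $D$ and a prime $p$, let $D[p]=\{d\in D:pd=0\}$. We say that an LCA group $L$ is of
\begin{itemize}
\item {\em type I\/} if it has a compact open subgroup $C$ such that $D=L/C$ is a torsion group and $\bigoplus_pD[p]$ is finite;
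\item {\em type II\/} if it is not of type I, but has a compact open subgroup $C$ such that $D=L/C$ is a torsion group and $D[p]$ is finite for every prime $p$;
\item {\em type III\/} otherwise.
\end{itemize}
Compact groups, $\Pru$ and $\Q_p$ are of type I. The group $\Q/\Z$ and the group of finite ad\`eles are of type II. The groups $\Z$ and $\R$ are of type III.

\begin{theorem}\label{thm:powers}
Let $L$ be an LCA group and let $\kappa$ be an uncountable cardinal.
\begin{itemize}
\item[(i)] All closed subgroups of $L^\kappa$ are reflexive if and only if either $L$ is of type I, or $L$ is of type II and $\kappa<\pp$.
\item[(ii)] All Hausdorff quotients of $L^\kappa$ are reflexive if and only if $L$ is of type I.
\end{itemize}
\end{theorem}

Together with Fact \ref{fact:duality}(v), this yields:

\begin{corollary}
A power $L^\kappa$ of an LCA group is strongly reflexive if and only if $\kappa$ is countable or $L$ is of type I.
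\end{corollary}

The next corollary contains the complete answer to the question from \cite[Remark 17.14]{Ban} recalled in the introduction.

\begin{corollary}\label{cor:products}
For a product $P$ of compactly generated LCA groups, the following conditions are equivalent:
\begin{itemize}
\item[(i)] all closed subgroups of $P$ are reflexive;
\item[(ii)] all Hausdorff quotients of $P$ are reflexive;
\item[(iii)] all but countably many factors are compact.
\end{itemize}
\end{corollary}
\begin{proof}
If (iii) holds, merge the compact factors into one and apply Fact \ref{fact:duality}(v). Each factor has the form $\R^m\times\Z^n\times K$ with $K$ compact \cite[9.8]{HR}. So if (iii) fails, then $\R^{\omega_1}$ or $\Z^{\omega_1}$ is a direct factor of $P$, and (i) and (ii) fail by Theorem \ref{thm:powers}.
\end{proof}

An almost connected abelian pro-Lie group has the form $\R^\kappa\times K$ with $K$ compact; see \cite{HM}. By Corollary \ref{cor:products}, it is strongly reflexive if and only if $\kappa$ is countable. Thus \cite[Question 4]{HM} is answered for these groups and for powers of LCA groups. We do not answer it in general; in particular, we do not classify products of arbitrary families of LCA groups.

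\section{Proof of Theorem \ref{thm:omega1}}

We build a closed subgroup $G$ and a homomorphism $z:G\to\Z$ which is continuous modulo each power of $2$ and bounded on compact sets, but is not continuous. If $\pp>\omega_1$, then such a group cannot be separable, by Proposition \ref{prop:p}. (For an earlier non-separable subgroup of a power of $\Z$, see Uspenskij \cite{Usp}.) The construction plays $2$-adic congruences against the countability of $\Z$. This device is familiar from ZFC constructions of $\aleph_1$-free groups with few homomorphisms to $\Z$, such as Eda's \cite{Eda89}.

Let $v$ be the valuation on $\Z_2$, with $v(0)=\infty$. Fix a set $X\subseteq\Z_2\setminus\Q$ of size $\omega_1$ and enumerate it without repetitions as
$$
X=\{x_{\beta,n}:\beta<\omega_1,\ n\in\N\}.
$$
The product $P=\Z^X\times\Z^X\times\Z^{\omega_1}$ is topologically isomorphic to $\Z^{\omega_1}$. For $g=(a,b,c)\in P$, $x\in X$ and $\beta<\omega_1$, define elements of $\Z_2$ by
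$$
f_{a,b}(x)=a(x)+b(x)x,\qquad z_\beta(g)=c(\beta)+\sum_{n\in\N}2^n\,b(x_{\beta,n}).
$$
Let $G$ be the set of all $g=(a,b,c)\in P$ such that
\begin{align}
v\bigl(f_{a,b}(x)-f_{a,b}(y)\bigr)&\ge 2v(x-y)&&\text{for all distinct }x,y\in X,\label{eq:holder}\\
z_\beta(g)&=z_\gamma(g)&&\text{for all }\beta,\gamma<\omega_1.\label{eq:z}
\end{align}
For $g\in G$, let $z(g)$ be the common value in \eqref{eq:z}.

\begin{claim}\label{cl:closed}
$G$ is a closed subgroup of $P$, and $z:G\to\Z_2$ is a continuous homomorphism.
\end{claim}
\begin{proof}
The maps $g\mapsto f_{a,b}(x)$ and $z_\beta$ are homomorphisms from $P$ to $\Z_2$. They are continuous, because modulo a given power of $2$ each of them depends on finitely many coordinates. Hence every instance of \eqref{eq:holder} or \eqref{eq:z} defines a closed subgroup of $P$.
\end{proof}

\begin{claim}\label{cl:support}
If $(a,b,c)\in G$, then $b$ has countable support.
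\end{claim}
\begin{proof}
Fix $m,k\in\Z$ with $k\ne0$ and let $T=\{x\in X:a(x)=m,\ b(x)=k\}$. For distinct $x,y\in T$, condition \eqref{eq:holder} gives $v(k)+v(x-y)\ge2v(x-y)$, that is, $v(x-y)\le v(k)$. So the elements of $T$ are pairwise incongruent modulo $2^{v(k)+1}$, and $T$ is finite. The support of $b$ is the union of countably many such sets.
\end{proof}

\begin{claim}\label{cl:bounded}
$z(G)\subseteq\Z$, and $z(K)$ is finite for every compact set $K\subseteq G$.
\end{claim}
\begin{proof}
Let $E\subseteq G$ be countable. By Claim \ref{cl:support}, there is $\beta<\omega_1$ such that $b(x_{\beta,n})=0$ for all $(a,b,c)\in E$ and all $n\in\N$. Then $z$ agrees on $E$ with the projection $(a,b,c)\mapsto c(\beta)$. Taking $E$ to be a singleton, we get $z(G)\subseteq\Z$. Every projection maps $K$ to a finite set, so $z(E)$ is finite for each countable $E\subseteq K$. Therefore $z(K)$ is finite.
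\end{proof}

\begin{claim}\label{cl:bump}
For each $t\in X$ and each finite set $F\subseteq X\setminus\{t\}$, there is $a\in\Z^X$ vanishing on $F$ such that \eqref{eq:holder} holds for $a$ and $b=\delta_t$.
\end{claim}
\begin{proof}
Choose $m\in\N$ with $m\ge v(y-t)$ for all $y\in F$, and then $r\in\Z$ such that $w=r+t\in4^m\Z_2$. For $n\in\N$, let $w_n\in\{0,\dots,4^n-1\}$ be the residue of $w$ modulo $4^n$. Put
$$
a(t)=r,\qquad a(y)=w_{v(y-t)}\quad\text{for }y\in X\setminus\{t\}.
$$
Since $w_n=0$ for $n\le m$, the function $a$ vanishes on $F$. For $f=f_{a,\delta_t}$ we have $f(t)=w$ and $f(y)=w_{v(y-t)}$ for $y\ne t$.

Let $x,y\in X$ be distinct and let $n=v(x-y)$. If $v(x-t)<n$, then $v(y-t)=v(x-t)$, so $f(x)=f(y)$. Otherwise both $v(x-t)$ and $v(y-t)$ are at least $n$, so $f(x)\equiv w\equiv f(y)\pmod{4^n}$. In either case $v(f(x)-f(y))\ge2n$.
\end{proof}

\begin{claim}\label{cl:notopen}
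$\ker z$ is not open in $G$.
\end{claim}
\begin{proof}
Let $F\subseteq X$ and $B\subseteq\omega_1$ be finite. We have to find $g=(a,b,c)\in G$ with $z(g)\ne0$ such that $a$ and $b$ vanish on $F$ and $c$ vanishes on $B$.

Choose $n\in\N$ such that $x_{\beta,n}\notin F$ for all $\beta\in B$. For $\beta\in B$, let $a_\beta$ be given by Claim \ref{cl:bump} for $t=x_{\beta,n}$ and $F$. Put
$$
a=\sum_{\beta\in B}a_\beta,\qquad b=\sum_{\beta\in B}\delta_{x_{\beta,n}},\qquad
c(\beta)=\begin{cases}0&\text{if }\beta\in B,\\ 2^n&\text{if }\beta\notin B.\end{cases}
$$
These functions vanish where required. Condition \eqref{eq:holder} holds because it is preserved by sums. Moreover, $z_\beta(g)=2^n$ for every $\beta<\omega_1$. Thus $g\in G$ and $z(g)=2^n\ne0$.
\end{proof}

\begin{claim}
$G$ is not reflexive.
\end{claim}
\begin{proof}
Since $z(G)\subseteq\Z$, we can define homomorphisms $\chi_n:G\to\T$ by $\chi_n(g)=2^{-n}z(g)+\Z$. The kernel of $\chi_n$ is $z^{-1}(2^n\Z_2)$, which is open by Claim \ref{cl:closed}. So $\chi_n\in\du{G}$. By Claim \ref{cl:bounded}, $\chi_n\to0$ uniformly on every compact subset of $G$. Hence $S=\{\chi_n:n\in\N\}\cup\{0\}$ is compact in $\du{G}$. But $S^\perp=\ker z$ is not open by Claim \ref{cl:notopen}, and Proposition \ref{prop:criterion} applies.
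\end{proof}

\begin{claim}
$G$ has countable pseudocharacter.
\end{claim}
\begin{proof}
Let $X_0$ be a countable subset of $X$ which is dense in $X$ in the $2$-adic topology. Suppose that $(a,b,c)\in G$, that $a$ and $b$ vanish on $X_0$, and that $c(0)=0$. By \eqref{eq:holder}, $f_{a,b}$ is continuous on $X$, so $f_{a,b}=0$. As $X\cap\Q=\emptyset$, this gives $a=b=0$. Now $c$ is constant by \eqref{eq:z}, so $c=0$. Thus $\{0\}$ is an intersection of countably many open subgroups of $G$.
\end{proof}

\section{Proof of Theorem \ref{thm:se}}

Condition (ii) clearly implies (iii), (iv) and (v). The remaining implications follow from two claims.

\begin{claim}
Condition (i) implies (ii).
\end{claim}
\begin{proof}
Let $A_0\subseteq\Z^\N$ be a subgroup of size $\se$ as in the definition of $\se$. We enlarge it by a classical device. For each $a\in\Z^\N$, fix a decomposition $a=a'+a''$ with $2^n\mid a'(n)$ and $3^n\mid a''(n)$ for all $n$. Let $A$ be the smallest pure subgroup of $\Z^\N$ which contains $A_0$ and is closed under $a\mapsto a'$. Then $|A|=\se$. The group $G=\Hom(A,\Z)$ is closed in $\Z^A$, so it embeds as a closed subgroup in $\Z^\kappa$.

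The projections $g_n:a\mapsto a(n)$ are independent elements of $G$. We show that they generate $G$. Let $h\in G$. Since $A\supseteq A_0$, the sum $\sum_nh(\delta_n)g_n$ is finite. After subtracting it, we may assume that $h$ vanishes on all finitely supported sequences. For $a\in A$ and $k\in\N$, the element $a'$ differs by a finitely supported sequence from a member of $A\cap2^k\Z^\N=2^kA$. So $2^k\mid h(a')$ for all $k$, and $h(a')=0$. In the same way $h(a'')=0$. Hence $h=0$.

Thus $G$ is free of countably infinite rank. A basic neighbourhood of $0$ in $G$ is the kernel of a homomorphism to a finite power of $\Z$, so $G$ is not discrete. Proposition \ref{prop:countable} gives the other properties listed in (ii).
\end{proof}

\begin{claim}\label{cl:null}
If $\kappa<\se$, then every non-discrete subgroup $G$ of $\Z^\kappa$ contains a sequence of non-zero elements converging to $0$.
\end{claim}
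\begin{proof}
For finite $F\subseteq\kappa$, the subgroup $U_F=\{g\in G:g|_F=0\}$ is non-zero. So we can choose recursively $g_n\in G$ and $i_n\in\kappa$ with $g_n\in U_{\{i_k:k<n\}}$ and $g_n(i_n)\ne0$. The elements $g_n$ are then linearly independent.

Apply Fact \ref{fact:BS} to the family of sequences $(g_n(i))_{n\in\N}$, where $i\in\kappa$. For $n\in J$, let $m_n\ge1$ be a common denominator of the numbers $q_{n,k}$, $k<n$, and put
$$
h_n=m_ng_n-\sum_{k<n}(m_nq_{n,k})g_k\in G.
$$
By independence, $h_n\ne0$. For each $i\in\kappa$ we have $h_n(i)=0$ for almost all $n\in J$, so $(h_n)_{n\in J}$ converges to $0$.
\end{proof}

Now let $\kappa<\se$. A sequence as in Claim \ref{cl:null}, together with its limit, is an infinite compact set, so (iii) fails. A closed non-reflexive subgroup of $\Z^\kappa$ is non-discrete, so it is neither countable nor free, by Claim \ref{cl:null} and Proposition \ref{prop:series}. Hence (iv) and (v) fail as well.

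\section{Proof of Theorem \ref{thm:powers}}

Claims \ref{cl:prufer}--\ref{cl:goodquot} prove the ``if'' parts of the theorem, and Claims \ref{cl:section}--\ref{cl:badquot} prove the ``only if'' parts. Throughout, $\kappa$ is uncountable.

\begin{claim}\label{cl:prufer}
Every closed subgroup $G$ of $\Pru^\kappa$ is reflexive. If $\kappa\le\cont$, then $G$ is also separable.
\end{claim}
\begin{proof}
View $\Pru$ algebraically as a subgroup of $\T$, and recall that its endomorphism ring is $\Z_p$. Let $e_i\in\du{G}$, $i\in\kappa$, be the coordinate projections. A character of $G$ factors through the projection of $G$ to $\Pru^F$ for some finite $F\subseteq\kappa$, and the resulting character extends to $\Pru^F$. Hence $M=\du{G}$ is a $\Z_p$-module generated by the $e_i$. We write $\langle Y\rangle$ for the submodule generated by $Y\subseteq M$.

Every $\Z_p$-linear map $\varphi:M\to\Pru$ is the evaluation at a point of $G$, namely at $g=(\varphi(e_i))_{i\in\kappa}$. Indeed, if $g\notin G$, then for some finite $F$ the element $g|_F$ is not in the projection of $G$ to $\Pru^F$. So there are $\lambda_i\in\Z_p$ with $\sum_{i\in F}\lambda_ie_i=0$ in $M$ and $\sum_{i\in F}\lambda_ig(i)\ne0$, contrary to the linearity of $\varphi$.

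A submodule $N$ of $M$ has the following two properties.
\begin{itemize}
\item[(a)] Every character of $G$ vanishing on $N^\perp$ belongs to $N$.
\item[(b)] If $M/N$ is a torsion module, then $N^\perp$ is compact.
\end{itemize}
Item (a) follows from the previous paragraph, because linear maps to the injective cogenerator $\Pru$ separate the points of $M/N$. In (b), for each $i$ there is $n_i$ with $p^{n_i}e_i\in N$, so all coordinate projections of the closed subgroup $N^\perp$ are finite.

Let $S\subseteq M$ be compact. Choose a maximal $\Z_p$-linearly independent subset $Y_0$ of $S$, and extend it to a maximal linearly independent subset $Y$ of $M$. Put $N=p\langle Y\rangle$. By (b), $K=N^\perp$ is compact. The restriction map from $\du{G}$ to the discrete group $\du{K}$ is continuous, and its kernel is $N$ by (a). So there is a finite set $R\subseteq S$ with $S\subseteq R+N$. Distinct elements of $Y$ lie in distinct cosets of $N$, hence $Y_0$ is finite. By the maximality of $Y_0$, the module $\langle S\rangle/\langle Y_0\rangle$ is torsion. Since $Y$ is independent, it follows that $\langle S\rangle\cap N\subseteq\langle Y_0\rangle$. Thus $S\subseteq R+\langle Y_0\rangle$, and $S^\perp=(R\cup Y_0)^\perp$ is open. By Proposition \ref{prop:criterion}, $G$ is reflexive.

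For the second assertion, let $Y$ be any maximal linearly independent subset of $M$. The subgroups $K_n=(p^n\langle Y\rangle)^\perp$ increase with $n$ and are compact by (b). By (a), a character vanishing on their union lies in $\bigcap_np^n\langle Y\rangle=\{0\}$. So the union is contained in no proper open subgroup of $G$, which means that it is dense. If $\kappa\le\cont$, then $\du{K_n}$ is a $p$-group of size at most $\cont$, so it embeds in $\bigoplus_\cont\Pru$. Therefore $K_n$ is a continuous image of the separable group $\Z_p^\cont$, and $G$ is separable.
\end{proof}

In the next two claims, $L$ is of type I or II, and $C$ and $D=L/C$ are as in the definition of its type. The natural map $\rho:L^\kappa\to D^\kappa$ is a quotient homomorphism with compact kernel $C^\kappa$, so it is a closed map. Each primary component $D_p$ of $D$ embeds in a finite power of $\Pru$, and for type I the subgroups of $D$ satisfy the descending chain condition; see \cite[Theorem 25.1]{Fuchs}.

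\begin{claim}\label{cl:goodsub}
If $L$ is of type I, or $L$ is of type II and $\kappa<\pp$, then all closed subgroups of $D^\kappa$ and of $L^\kappa$ are reflexive.
\end{claim}
\begin{proof}
Let $G$ be a closed subgroup of $D^\kappa$ and let $G_p=G\cap D_p^\kappa$. Claim \ref{cl:prufer} applies to each $G_p$. For $g\in G$, let $g_p\in D_p^\kappa$ be obtained by taking the $p$-component of each coordinate of $g$. On every finite set of coordinates $g_p$ agrees with an integer multiple of $g$, so $g_p\in G_p$. Also, $g=\lim_n\sum_{p\le n}g_p$.

For type I, only finitely many $D_p$ are non-zero. Then $G$ is the finite product of the reflexive groups $G_p$, so it is reflexive. For type II and $\kappa<\pp$, the groups $G_p$ are separable and their sum is dense in $G$, so $G$ is reflexive by Proposition \ref{prop:p}.

If $H$ is a closed subgroup of $L^\kappa$, then $H/(H\cap C^\kappa)$ is topologically isomorphic to the closed subgroup $\rho(H)$ of $D^\kappa$, because $\rho$ is closed. So $H$ is reflexive by Fact \ref{fact:duality}(iv).
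\end{proof}

\begin{claim}\label{cl:goodquot}
If $L$ is of type I and $H$ is a closed subgroup of $L^\kappa$, then $Q=L^\kappa/H$ is reflexive.
\end{claim}
\begin{proof}
If $w\in L^\kappa\setminus H$, then for some finite $F$ the element $w|_F$ lies outside the closure of the projection of $H$ to the LCA group $L^F$. Hence the characters of $Q$ separate points. The quotient of $Q$ by the compact image of $C^\kappa$ is $Q'=D^\kappa/\rho(H)$. By Fact \ref{fact:duality}(iv), it suffices to show that $Q'$ is reflexive.

We use the basic properties of linear compactness \cite{Zelinsky}: discrete groups with the descending chain condition are linearly compact, this property passes to products and Hausdorff quotients, and it implies completeness. So $Q'$ is complete. Its open subgroups form a base at $0$, hence it is prodiscrete, and $\alpha_{Q'}$ is an open bijection. If $\pi:D^\kappa\to Q'$ is the quotient map, then $\alpha_{Q'}\circ\pi=\du{\du{\pi}}\circ\alpha_{D^\kappa}$ is continuous by Claim \ref{cl:goodsub}. Therefore $\alpha_{Q'}$ is continuous.
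\end{proof}

We turn to the counterexamples. If $\lambda\le\kappa$, then $L^\lambda$ is both a closed subgroup and a quotient of $L^\kappa$, so it is enough to find them for the least exponents.

\begin{claim}\label{cl:section}
If $L$ is not of type I, then there are a closed subgroup $L_0$ of $L$ and a continuous homomorphism $q$ from $L_0$ onto a discrete group $E$, where
\begin{itemize}
\item[(a)] $E=\bigoplus_{p\in P}\Z(p)$ for an infinite set $P$ of primes, if $L$ is of type II;
\item[(b)] $E=\Z$, or $E=\bigoplus_\N\Z(p)$ for a prime $p$, if $L$ is of type III.
\end{itemize}
\end{claim}
\begin{proof}
For type II, infinitely many of the groups $(L/C)[p]$ are non-zero. So $L/C$ has a subgroup $E$ as in (a), and we take for $L_0$ its preimage in $L$.

For type III, write $L=\R^n\times L'$, where $L'$ has a compact open subgroup $C$ \cite[24.30]{HR}. If $n>0$, take $L_0=E=\Z\subseteq\R$. If $n=0$, then either $L/C$ is not a torsion group or some $(L/C)[p]$ is infinite. So $L/C$ has a subgroup $E$ as in (b), and again we take its preimage.
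\end{proof}

We keep this notation until the end of the proof.

\begin{claim}
If $L$ is of type II, then $L^\pp$ has a closed non-reflexive subgroup. If $L$ is of type III, then so does $L^{\omega_1}$.
\end{claim}
\begin{proof}
Let $\lambda$ be the exponent in question. It suffices to find a closed non-reflexive subgroup $G$ of $E^\lambda$. Indeed, its preimage $H$ under the open surjection $q^\lambda:L_0^\lambda\to E^\lambda$ is closed in $L^\lambda$, and $q^\lambda$ restricts to a quotient map $\pi:H\to G$. By Fact \ref{fact:duality}(ii), $\alpha_G$ is discontinuous. Since $\alpha_G\circ\pi=\du{\du{\pi}}\circ\alpha_H$, so is $\alpha_H$.

For type III, the group $G$ is provided by Theorem \ref{thm:omega1} or by Fact \ref{fact:duality}(vi).

For type II, let $\mathcal A$ be a family of $\pp$ subsets of $P$ which has infinite finite intersections and no pseudo-intersection. We may assume that $\mathcal A$ contains all cofinite subsets of $P$. Let $\Pi$ be the compact group $\prod_{p\in P}\Z(p)$. Define $j:\Pi\to\Pi^{\mathcal A}$ by letting $j(x)(A)$ be the element obtained from $x$ by replacing all its coordinates in $A$ with $0$. Then $j$ is a continuous monomorphism. The inclusion $E^{\mathcal A}\to\Pi^{\mathcal A}$ is continuous and $j(\Pi)$ is compact, so $G=j(\Pi)\cap E^{\mathcal A}$ is closed in $E^{\mathcal A}$.

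If $j(x)\in G$, then the support of $x$ is almost contained in every member of $\mathcal A$, so it is finite. Thus $G=j(E)$ is countable. Given $A_1,\dots,A_n\in\mathcal A$, pick $p\in A_1\cap\dots\cap A_n$. The non-zero subgroup $j(\Z(p))$ of $G$ vanishes at the coordinates $A_1,\dots,A_n$. So $G$ is not discrete, and it is not reflexive by Proposition \ref{prop:countable}.
\end{proof}

The last claim rests on the folklore observation that no single rule can predict, for each of uncountably many binary sequences, almost every digit from the preceding ones.

\begin{claim}\label{cl:badquot}
If $L$ is not of type I, then $L^{\omega_1}$ has a Hausdorff quotient $Q$ for which $\alpha_Q$ is not surjective.
\end{claim}
\begin{proof}
In each case of Claim \ref{cl:section}, the group $E$ is countable and has a strictly decreasing chain of subgroups $E=E_0\supsetneq E_1\supsetneq\cdots$. The subgroups $L_n=q^{-1}(E_n)$ are closed in $L$. Pick $a_n\in L_n\setminus L_{n+1}$. Fix $X\subseteq\{0,1\}^\N$ of size $\omega_1$, and for distinct $x,y\in X$ let $\Delta(x,y)$ be the least $n$ with $x(n)\ne y(n)$. Then
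$$
H=\{h\in L_0^X: h(x)-h(y)\in L_{\Delta(x,y)+1}\text{ for all distinct }x,y\in X\}
$$
is a closed subgroup of $L^X$. Let $Q=L^X/H$, and let $\pi:L^X\to Q$ be the quotient map.

We first show that
\begin{equation}\label{eq:small}
\text{every neighbourhood $V$ of $0$ in $Q$ contains $\pi(L_m^X)$ for some $m\in\N$.}
\end{equation}
There is a finite set $F\subseteq X$ such that $\pi^{-1}(V)$ contains all functions vanishing on $F$. Choose $m$ so that the initial segments $x|_m=(x(0),\dots,x(m-1))$, $x\in F$, are distinct. Given $w\in L_m^X$, put $h(y)=w(x)$ if $y|_m=x|_m$ with $x\in F$, and $h(y)=0$ if there is no such $x$. If $\Delta(y,y')\ge m$, then $h(y)=h(y')$. Otherwise $h(y)-h(y')\in L_m\subseteq L_{\Delta(y,y')+1}$. So $h\in H$. As $w-h$ vanishes on $F$, we get $\pi(w)=\pi(w-h)\in V$. This proves \eqref{eq:small}.

Define $d_n\in L_n^X$ by $d_n(x)=x(n)a_n$. By \eqref{eq:small}, each character of $Q$ vanishes on some $\pi(L_m^X)$. Hence the sum
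$$
\Phi(\chi)=\sum_{n\in\N}\chi(\pi(d_n))
$$
has finitely many non-zero terms and defines a homomorphism $\Phi:\du{Q}\to\T$. Again by \eqref{eq:small}, the set $K=\{0\}\cup\{2^k\pi(d_n):0\le k\le n\}$ is compact. Note that $\|2t\|=2\|t\|$ whenever $\|t\|\le1/4$. So if $0<\varepsilon\le1/4$ and $\|\chi(s)\|\le\varepsilon$ for all $s\in K$, then $\|\chi(\pi(d_n))\|\le2^{-n}\varepsilon$ for all $n$, and $\|\Phi(\chi)\|\le2\varepsilon$. Thus $\Phi$ is continuous.

Suppose that $\Phi=\alpha_Q(\pi(u))$ for some $u\in L^X$. Then
\begin{equation}\label{eq:limit}
\xi(u)=\sum_{n\in\N}\xi(d_n)\quad\text{for every character $\xi$ of $L^X$ vanishing on $H$.}
\end{equation}
Recall that every closed subgroup of $L$ is an intersection of kernels of characters. Applying \eqref{eq:limit} to $\xi(w)=\psi(w(x))$, where $\psi\in\du{L}$ vanishes on $L_0$, we see that $u(x)\in L_0$ for all $x\in X$. Next, let $x,y\in X$ be distinct and let $n=\Delta(x,y)$. Apply \eqref{eq:limit} to $\xi(w)=\psi(w(x)-w(y))$, where $\psi\in\du{L}$ vanishes on $L_{n+1}$. Here $\xi(d_k)=0$ for all $k\ne n$, so we obtain
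$$
u(x)-u(y)\in(x(n)-y(n))a_n+L_{n+1}.
$$
Since $x(n)-y(n)=\pm1$ and $a_n\notin L_{n+1}$, the element $u(x)-u(y)$ is not in $L_{n+1}$, and hence not in $\ker q$. So $x\mapsto q(u(x))$ is an injection of the uncountable set $X$ into the countable group $E$. This contradiction shows that $\Phi\notin\alpha_Q(Q)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Au99} L.~Au\ss enhofer, {\em Contributions to the duality theory of abelian topological groups and to the theory of nuclear groups\/}, Dissertationes Math. 384 (1999).

\bibitem{Au07} L.~Au\ss enhofer, {\em A duality property of an uncountable product of $\Z$\/}, Math. Z. 257 (2007), 231--237.

\bibitem{ADG} L.~Au\ss enhofer, D.~Dikranjan, A.~Giordano Bruno, {\em Topological Groups and the Pontryagin--van Kampen Duality\/}, de Gruyter, Berlin, 2021.

\bibitem{Ban90} W.~Banaszczyk, {\em Countable products of LCA groups: their closed subgroups, quotients and duality properties\/}, Colloq. Math. 59 (1990), 53--57.

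\bibitem{Ban} W.~Banaszczyk, {\em Additive Subgroups of Topological Vector Spaces\/}, Lecture Notes in Math. 1466, Springer, Berlin, 1991.

\bibitem{BCM} W.~Banaszczyk, M.~J.~Chasco, E.~Mart\'{\i}n-Peinador, {\em Open subgroups and Pontryagin duality\/}, Math. Z. 215 (1994), 195--204.

\bibitem{Blass} A.~Blass, {\em Cardinal characteristics and the product of countably many infinite cyclic groups\/}, J. Algebra 169 (1994), 512--540.

\bibitem{BS} J.~Brendle, S.~Shelah, {\em Evasion and prediction II\/}, J. London Math. Soc. (2) 53 (1996), 19--27.

\bibitem{Chasco} M.~J.~Chasco, {\em Pontryagin duality for metrizable groups\/}, Arch. Math. 70 (1998), 22--28.

\bibitem{Eda83} K.~Eda, {\em A note on subgroups of $\Z^\N$\/}, in: Abelian Group Theory, Lecture Notes in Math. 1006, Springer, Berlin, 1983, 371--374.

\bibitem{Eda89} K.~Eda, {\em Cardinality restrictions on preradicals\/}, in: Abelian Group Theory, Contemp. Math. 87, Amer. Math. Soc., 1989, 277--283.

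\bibitem{FHS} M.~V.~Ferrer, S.~Hern\'andez, D.~Shakhmatov, {\em A countable free closed non-reflexive subgroup of $\Z^\cont$\/}, arXiv:1512.09007.

\bibitem{Fuchs} L.~Fuchs, {\em Infinite Abelian Groups\/}, Vol.~I, Academic Press, New York, 1970.

\bibitem{GRT} J.~Galindo, L.~Recoder-N\'u\~nez, M.~Tkachenko, {\em Reflexivity of prodiscrete topological groups\/}, J. Math. Anal. Appl. 384 (2011), 320--330.

\bibitem{HR} E.~Hewitt, K.~A.~Ross, {\em Abstract Harmonic Analysis\/}, Vol.~I, 2nd ed., Springer, Berlin, 1979.

\bibitem{HK} K.~H.~Hofmann, L.~Kramer, {\em Some notes on Pontryagin duality of abelian topological groups\/}, arXiv:2510.24540.

\bibitem{HM} K.~H.~Hofmann, S.~A.~Morris, {\em Pro-Lie groups: a survey with open problems\/}, Axioms 4 (2015), 294--312.

\bibitem{Leptin} H.~Leptin, {\em Zur Dualit\"atstheorie projektiver Limites abelscher Gruppen\/}, Abh. Math. Sem. Univ. Hamburg 19 (1955), 264--268.

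\bibitem{Usp} V.~V.~Uspenskij, {\em On the Suslin number of subgroups of products of countable groups\/}, Acta Univ. Carolin. Math. Phys. 36 (1995), no.~2, 85--87.

\bibitem{Zelinsky} D.~Zelinsky, {\em Linearly compact modules and rings\/}, Amer. J. Math. 75 (1953), 79--90.

\end{thebibliography}
\end{document}
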